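\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\fC}{\mathfrak{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\wX}{{{}_{\omega}\mathscr{X}}}
\newcommand{\TX}{{{}_{\mathcal{T}}\mathscr{X}}}
\newcommand{\CX}{{{}_{\mathcal{C}}\mathscr{X}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
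\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Cocone}{Cocone}
\DeclareMathOperator{\Pres}{Pres}
\DeclareMathOperator{\Copres}{Copres}
\DeclareMathOperator{\add}{add}

\begin{document}
\baselineskip=15pt
\title{\bf A short proof of the Auslander-Reiten correspondence
for tilting pairs in extriangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhao, Zhu and Zhuang obtained an Auslander-Reiten correspondence and a Bazzoni
characterization for tilting pairs in extriangulated categories. We give a short
proof of both results in their full generality. A one-line induction attaches a
cotorsion pair to every $n$-tilting pair, with no approximation or finiteness
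hypothesis, and the two forms of the correspondence are read off from the two
halves of this pair. The proof uses only the basic diagram lemmas, the long
exact sequences of extension groups and the existence of minimal morphisms.
\end{abstract}

\section{Introduction}

Many homological arguments need only a bifunctor of extensions and a few rules
for combining them. The extriangulated categories of Nakaoka and Palu \cite{NP}
axiomatize these rules, so that such an argument applies to exact and to
triangulated categories at once.

Tilting theory provides good examples. Auslander and Reiten \cite{AR} classified
the tilting modules over an Artin algebra by homologically finite subcategories,
and Bazzoni \cite{Ba} recognized tilting modules by the modules that they
present. Miyashita's tilting pairs \cite{Mi} allow any self-orthogonal module to
take the place of the algebra. Wei and Xi \cite{WX1,WX2} proved both theorems
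for such pairs, and Zhao, Zhu and Zhuang \cite{ZZZ}, building on \cite{ZZ},
carried them over to pairs $(\cC,\cT)$ of subcategories of an extriangulated
category. There the role of the module category is played by the category
$\X=\CX$ of objects with a proper $\cC$-resolution.

The closest later work is that of Adachi and Tsukamoto. They matched silting
subcategories with bounded hereditary cotorsion pairs \cite[Theorem 5.7]{AT1},
and we borrow their way of calculating with cones and cocones. For a tilting
pair their bijection concerns the thick subcategory generated by $\cC$, which
need not contain $\X$. Their version for categories of infinite global dimension
\cite[Theorem 1.3]{AT2} assumes that the silting subcategories involved are
contravariantly finite. In Sauter's theory for exact categories \cite{Sau}, it
is part of the definition that $\cT$ generates $\cT^\perp$. For the silting
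pairs of Zhang, Liu and Wei \cite{ZLW}, approximations come from infinite
coproducts. We know of no proof of the full correspondence other than that of
\cite{ZZZ}.

In this paper we give a much shorter one. Its elementary steps are classical and
are credited where they occur. The saving has three sources. First, we reverse
the order of the argument. Instead of starting from right $\cT$-approximations,
we construct a cotorsion pair in $\X$ directly, and generation by $\cT$ follows
from it. Second, one maximality argument replaces the separate infinite
constructions that give the three closure properties of $\X$ and the inclusion
$\TX\subseteq\X$. Third, the finite filtration enters only at the end, where it
reduces the remaining questions to finitely many objects. As a result we need
neither the closure of $\check\omega_n$ under summands, nor the two-out-of-three
property of $\check\X$, nor the estimates for coresolution dimensions
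\cite[Lemma 3.1(2), Proposition 3.5, Lemma 3.6]{ZZZ}. No result of tilting or
silting theory is used.

The argument also supplies three steps that we could not find justified in the
arXiv version of \cite{ZZZ}, whose numbering we follow. Lemma 4.4 there assumes
that $\cT$ is strongly contravariantly finite, but is applied in Section 5
without that assumption. The finiteness of ${}^\perp\cD\cap\cD$ is not checked
in Theorem 5.9. Finally, the ``if'' part of Proposition 5.15 invokes Lemma 5.14,
which assumes the desired conclusion.

Section 2 fixes the notation. Section 3 contains three lemmas on cones, cocones
and self-orthogonal subcategories. In Section 4 we identify $n$-tilting pairs
with certain cotorsion pairs (Theorem \ref{thm:cot}) and prove the Bazzoni
characterization (Theorem \ref{thm:baz}). Section 5, which does not depend on
the latter, proves the main result (Theorem \ref{thm:main}): if $\X$ has a
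relative injective cogenerator and $\check\X$ is finitely filtered, there is a
commutative triangle of bijections
\[
\xymatrix@C=1cm@R=0.8cm{
\{\mbox{finite $\cC$-tilting subcategories}\}\ar@{<->}[r]\ar@{<->}[rd]&
{\left\{\begin{array}{c}
\mbox{relative coresolving, strongly covariantly}\\
\mbox{finite $\cD$ in $\X$ with $\check\cD=\check\X$}
\end{array}\right\}}\ar@{<->}[d]\\
&{\left\{\begin{array}{c}
\mbox{relative resolving, strongly contravariantly}\\
\mbox{finite $\cB$ in $\X$ with $\cB\subseteq\hat\cC$}
\end{array}\right\}.}}
\]

\section{Preliminaries}

As in \cite{ZZZ}, $(\fC,\E,\mathfrak{s})$ is a Krull-Schmidt extriangulated
category with enough projectives and injectives which satisfies (WIC): if $gf$
is a deflation then so is $g$, and dually. The Krull-Schmidt property and (WIC)
are used only in Lemma \ref{lem:wak}.

A \emph{class} of objects always contains $0$ and is closed under isomorphisms.
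A \emph{subcategory} is a class that is also closed under finite direct sums and
direct summands. \emph{Every sequence written as $A\to B\to C$ is an
$\E$-triangle.} The first lemma records (ET4), \cite[Proposition 3.15]{NP} and
their duals.

\begin{lemma}\label{lem:np}
In each of the following cases there is an object $E$ with the stated
$\E$-triangles.
\begin{itemize}
\item[$(1)$] From $A\to B\xrightarrow{p}D$ and $B\to C\to F$ one obtains
$A\to C\to E$ and $D\to E\to F$. If $B\to C\to F$ realizes $\delta$, then
$D\to E\to F$ realizes $p_*\delta$.
\item[$(1')$] From $A\to B\to C$ and $D\to C\to F$ one obtains $E\to B\to F$ and
$A\to E\to D$.
\item[$(2)$] From $A\to B\to C$ and $A'\to B'\to C$ one obtains $A\to E\to B'$
and $A'\to E\to B$.
\item[$(2')$] From $A\to B\to C$ and $A\to B'\to C'$ one obtains $B\to E\to C'$
and $B'\to E\to C$.
\end{itemize}
\end{lemma}

For classes $\cU$ and $\cV$, put
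\begin{align*}
\Cone(\cV,\cU)&=\{M\mid\mbox{there is }V\to U\to M
  \mbox{ with }V\in\cV,\ U\in\cU\},\\
\Cocone(\cV,\cU)&=\{M\mid\mbox{there is }M\to V\to U
  \mbox{ with }V\in\cV,\ U\in\cU\}.
\end{align*}
We call $\cU$ \emph{closed under cones} if $\Cone(\cU,\cU)\subseteq\cU$, and
similarly for cocones. The following way of writing Lemma \ref{lem:np} is taken
from \cite[Section 2]{AT1}.

\begin{lemma}\label{lem:calc}
Let $\cA,\cU,\cV,\cY$ be classes, with $\cY$ extension-closed. Then
\begin{itemize}
\item[$(1)$] $\Cone(\cA,\Cocone(\cU,\cV))=\Cocone(\Cone(\cA,\cU),\cV)$.
\item[$(2)$] $\Cone(\Cocone(\cA,\cY),\cY)\subseteq\Cone(\cA,\cY)$.
\item[$(2')$] $\Cocone(\cY,\Cone(\cY,\cA))\subseteq\Cocone(\cY,\cA)$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma \ref{lem:np}(1) turns $A\to N\to M$ and $N\to U\to V$ into $A\to U\to E$
and $M\to E\to V$. This is one inclusion in (1), and the other is dual. Lemma
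\ref{lem:np}$(2')$ turns $N\to Y\to M$ and $N\to A\to Y'$ into $Y\to E\to Y'$
and $A\to E\to M$. This is (2), and $(2')$ is dual.
\end{proof}

By \cite[Corollary 3.12]{NP} and \cite[Proposition 5.2]{LN} there are higher
extension groups $\E^i$, with $\E^1=\E$, such that $A\to B\to C$ induces an
exact sequence
\[
\fC(M,B)\to\fC(M,C)\to\E^1(M,A)\to\E^1(M,B)\to\E^1(M,C)\to\E^2(M,A)\to\cdots
\]
for every $M$, and a dual sequence in the first variable. We write
$\E^{>n}(\cU,\cV)=0$ if $\E^i(U,V)=0$ for all $i>n$, $U\in\cU$ and $V\in\cV$.
If $\E^{>0}(M,B)=0$, then $\E^i(M,C)\cong\E^{i+1}(M,A)$ for $i\geq1$. We refer
to this and to its dual as \emph{dimension shifting}.

\section{Basic results}

Write $\cU\perp\cV$ if $\E^{>0}(\cU,\cV)=0$. For a class $\omega$, let
$\omega^\perp$ and ${}^\perp\omega$ be the largest classes with
$\omega\perp\omega^\perp$ and ${}^\perp\omega\perp\omega$. Both are
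extension-closed subcategories. The first is closed under cones and the second
under cocones. Put $\hat\omega_0=\check\omega_0=\omega$ and
\[
\hat\omega_{n+1}=\Cone(\hat\omega_n,\omega),\qquad
\check\omega_{n+1}=\Cocone(\omega,\check\omega_n),\qquad
\hat\omega=\bigcup_n\hat\omega_n,\qquad
\check\omega=\bigcup_n\check\omega_n.
\]
The unions are increasing, and $\check\omega=\Cocone(\omega,\check\omega)$. The
long exact sequences give
\begin{equation}\label{eq:orth}
\check\omega\perp\omega^\perp\qquad\mbox{and}\qquad
\E^{>n}({}^\perp\omega,\check\omega_n)=0.
\end{equation}

A subcategory $\omega$ is \emph{finite} if $\omega=\add W$ for an object $W$,
and \emph{self-orthogonal} if $\omega\perp\omega$. Let $\omega$ be
self-orthogonal. Then it is extension-closed, and
\begin{equation}\label{eq:core}
\check\omega\cap\omega^\perp=\omega,
\end{equation}
because $M\to W\to M'$ splits when $M\in\omega^\perp$ and $M'\in\check\omega$.
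Let $\wX$ consist of the objects $K_0$ that admit $K_{i+1}\to W_i\to K_i$ for
all $i\geq0$, with $W_i\in\omega$ and $K_i\in\omega^\perp$. In other words,
\begin{equation}\label{eq:max}
\wX\mbox{ is the largest class }\cY\subseteq\omega^\perp
\mbox{ such that }\cY\subseteq\Cone(\cY,\omega).
\end{equation}

We begin with the horseshoe argument of \cite[Section 3]{AR}; see
\cite[Section 2]{AT1} for its extriangulated form.

\begin{lemma}\label{lem:horse}
If $\cU$ and $\cV$ are extension-closed classes with $\cU\perp\cV$, then
$\Cone(\cV,\cU)$ and $\Cocone(\cV,\cU)$ are extension-closed.
\end{lemma}

\begin{proof}
Take $M_1\to M\to M_2$ and $V_i\to U_i\xrightarrow{p_i}M_i$ with $V_i\in\cV$ and
$U_i\in\cU$. Lemma \ref{lem:np}(2) gives $V_2\to N\to M$ and $M_1\to N\to U_2$.
Since $\E^2(U_2,V_1)=0$, the latter realizes $p_{1*}\delta$ for some
$\delta\in\E(U_2,U_1)$. Realize $\delta$ by $U_1\to U\to U_2$, so that
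$U\in\cU$. An extension determines its middle term up to isomorphism, so Lemma
\ref{lem:np}(1) gives $V_1\to U\to N$. Now Lemma \ref{lem:np}$(1')$ gives
$V\to U\to M$ and $V_1\to V\to V_2$. Hence $M\in\Cone(\cV,\cU)$. The second
assertion is dual.
\end{proof}

The closure properties in the next lemma are known; see \cite[Section 5]{AR},
\cite[Section 3]{ZZ} and \cite[Lemma 3.1]{ZZZ}. Its point is the first assertion
of (2): in the condition $\cY\subseteq\Cone(\cY,\omega)$ of \eqref{eq:max}, one
may replace $\omega$ by $\wX$ itself.

\begin{lemma}\label{lem:self}
Let $\omega$ be a self-orthogonal subcategory.
\begin{itemize}
\item[$(1)$] $\check\omega$ is closed under extensions and cocones.
\item[$(2)$] $\wX$ contains every class $\cY\subseteq\omega^\perp$ with
$\cY\subseteq\Cone(\cY,\wX)$. It is closed under extensions, cones and direct
summands. In particular $\hat\omega\subseteq\wX$.
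\item[$(3)$] Given $K\to X\to M$ and $X'\to N\to M$ with $X,X'\in\wX$ and
$\E(N,K)=0$, we have $K\in\wX$.
\item[$(4)$] An object $X\in\wX$ lies in $\hat\omega_n$ if and only if
$\E^{>n}(X,\wX)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Since $\check\omega_n\perp\omega$, Lemma \ref{lem:horse} shows by induction
that each $\check\omega_n$ is extension-closed. Given $M\to U_1\to U_2$ with
$U_i\in\check\omega$, choose $U_1\to W\to U'$ with $W\in\omega$ and
$U'\in\check\omega$. Lemma \ref{lem:np}(1) gives $M\to W\to E$ and
$U_2\to E\to U'$. So $E$, and hence $M$, lies in $\check\omega$.

(2) Let $\cF\subseteq\omega^\perp$ be the smallest extension-closed class
containing $\cY$ and $\wX$. The class $\Cone(\cF,\omega)$ is extension-closed by
Lemma \ref{lem:horse}, and it contains $\wX$. It also contains every $Y\in\cY$.
Indeed, take $Y'\to X\to Y$ and $X'\to W\to X$ with $Y'\in\cY$, $X,X'\in\wX$ and
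$W\in\omega$; then Lemma \ref{lem:np}$(1')$ gives $E\to W\to Y$ and
$X'\to E\to Y'$. Therefore $\cF\subseteq\Cone(\cF,\omega)$, and $\cF=\wX$ by
\eqref{eq:max}. This proves the first assertion and, with $\cY=0$, closure under
extensions. For cones take $\cY=\Cone(\wX,\wX)$, which contains $\wX$. For
summands let $\cY$ consist of all summands of objects of $\wX$, and use
$Y'\to Y'\oplus Y\to Y$.

(3) Lemma \ref{lem:np}(2) gives $K\to E\to N$, which splits, and $X'\to E\to X$.
Now apply (2).

(4) Consider any $X'\to W\to X$ with $W\in\omega$ and $X'\in\wX$. It splits if
$\E(X,\wX)=0$, which settles the case $n=0$. For $n\geq1$, dimension shifting
shows that $\E^{>n}(X,\wX)=0$ if and only if $\E^{>n-1}(X',\wX)=0$. Both
implications follow by induction.
\end{proof}

The last lemma is the approximation argument of Auslander and Buchweitz
\cite{AB}.

\begin{lemma}\label{lem:ab}
If $\cY$ is extension-closed and $\cV\subseteq\cY\subseteq\Cone(\cV,\cU)$, then
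$\check\cY\subseteq\Cocone(\cY,\check\cU)\subseteq\Cone(\cV,\check\cU)$.
\end{lemma}

\begin{proof}
The second inclusion holds because
$\Cocone(\Cone(\cV,\cU),\check\cU)=\Cone(\cV,\check\cU)$ by Lemma
\ref{lem:calc}(1). The middle class contains $\check\cY_0$. If it contains
$\check\cY_m$, then by the second inclusion and Lemma \ref{lem:calc}$(2')$,
\[
\check\cY_{m+1}\subseteq\Cocone(\cY,\Cone(\cY,\check\cU))
\subseteq\Cocone(\cY,\check\cU).\qedhere
\]
\end{proof}

\section{Tilting pairs of subcategories}

For the rest of the paper we fix a self-orthogonal subcategory $\cC$ and write
$\X=\CX$. We use freely that $\X$ is closed under extensions, cones and direct
summands.

\subsection{$n$-tilting pairs}

\begin{definition}[{\cite[Section 4.1]{ZZZ}}]
A self-orthogonal subcategory $\cT$ is \emph{$\cC$-tilting} if
$\cT\subseteq\hat\cC$ and $\cC\subseteq\check\cT$. If moreover
$\cT\subseteq\hat\cC_n$, then $(\cC,\cT)$ is an \emph{$n$-tilting pair}.
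\end{definition}

For a subcategory $\cT$, the classes $\cP_k=\Pres^k_{\X}(\cT)$ are defined by
$\cP_0=\X$ and $\cP_{k+1}=\Cone(\cP_k,\cT)$. The following induction is the
main step. It iterates Salce's argument \cite{Sal}. Triangles of the first kind
also occur in the proofs of \cite[Propositions 4.8 and 5.1]{ZZZ}, where they
come from a replacement lemma for resolutions in the manner of \cite{WX1}.

\begin{proposition}\label{prop:key}
If $\cT$ is self-orthogonal and $\cC\subseteq\check\cT$, then for all $k\geq0$,
\[
\X\subseteq\Cocone(\cP_k,\check\cT)\qquad\mbox{and}\qquad
\X\subseteq\Cone(\cP_k,\check\cT).
\]
\end{proposition}

\begin{proof}
The first inclusion is trivial for $k=0$. Assume it for $k$. As $\check\cT$ is
extension-closed and equals $\Cocone(\cT,\check\cT)$, parts (2) and (1) of Lemma
\ref{lem:calc} give
\[
\X\subseteq\Cone(\X,\cC)\subseteq\Cone(\Cocone(\cP_k,\check\cT),\check\cT)
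\subseteq\Cone(\cP_k,\check\cT)=\Cocone(\cP_{k+1},\check\cT).\qedhere
\]
\end{proof}

\begin{definition}
A (complete hereditary) \emph{cotorsion pair in $\X$} is a pair $(\cB,\cD)$ of
subcategories of $\X$ such that $\cB\perp\cD$ and
$\X\subseteq\Cone(\cD,\cB)\cap\Cocone(\cD,\cB)$.
\end{definition}

For such a pair, $X\in\X$ lies in $\cB$ as soon as $\E(X,\cD)=0$, since then
$D\to B\to X$ splits. Dually, $X$ lies in $\cD$ as soon as $\E(\cB,X)=0$. Hence
$\cC\subseteq\cB$, and each half determines the other:
\begin{equation}\label{eq:halves}
\cB={}^\perp\cD\cap\X,\qquad \cD=\cB^\perp\cap\X.
\end{equation}

\begin{theorem}\label{thm:cot}
Let $n\geq0$. The assignments
\[
\cT\mapsto(\check\cT\cap\X,\ \cT^\perp\cap\X),\qquad
(\cB,\cD)\mapsto\cB\cap\cD
\]
are inverse bijections between the subcategories $\cT$ for which $(\cC,\cT)$ is
an $n$-tilting pair and the cotorsion pairs $(\cB,\cD)$ in $\X$ with
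$\cB\subseteq\hat\cC_n$. Under them, $\cD=\TX=\cP_n$ and $\check\cD=\check\X$.
\end{theorem}

\begin{proof}
(i) Let $(\cC,\cT)$ be an $n$-tilting pair, and put $\cB=\check\cT\cap\X$ and
$\cD=\cT^\perp\cap\X$. By Lemma \ref{lem:self}, $\cT\subseteq\X$ and
$\E^{>n}(\cT,\X)=0$. This vanishing passes from $\cT$ to $\check\cT$, so
$\cB\subseteq\hat\cC_n$. By dimension shifting it also gives
$\cP_n\subseteq\cD$. Moreover $\cB\perp\cD$ and $\cB\cap\cD=\cT$ by
\eqref{eq:orth} and \eqref{eq:core}. For $X\in\X$, Proposition \ref{prop:key}
provides
\[
X\to D\to B\quad\mbox{and}\quad D'\to B'\to X
\qquad\mbox{with }D,D'\in\cD\mbox{ and }B,B'\in\check\cT.
\]
Both $B$ and $B'$ lie in $\X$, hence in $\cB$. If $X\in\cD$, then
$B'\in\cB\cap\cD=\cT$. Thus
\begin{equation}\label{eq:gen}
\cD\subseteq\Cone(\cD,\cT),\qquad\mbox{and by splitting}\qquad
{}^\perp\cD\cap\cD\subseteq\cT.
\end{equation}
If instead $X\in{}^\perp\cD$, then $D\in{}^\perp\cD\cap\cD\subseteq\cT$, so
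$X\in\check\cT$. Hence $\cB={}^\perp\cD\cap\X$ is a subcategory, and
$(\cB,\cD)$ is a cotorsion pair in $\X$.

(ii) Iterating \eqref{eq:gen} gives $\cD\subseteq\cP_n$ and $\cD\subseteq\TX$.
Conversely, $\TX\subseteq\cT^\perp\subseteq\cC^\perp$ and
$\TX\subseteq\Cone(\TX,\X)$, so $\TX\subseteq\X$ by Lemma \ref{lem:self}(2).
Thus $\cD=\TX=\cP_n$. By Lemmas \ref{lem:ab}, \ref{lem:self}(1) and
\ref{lem:calc}(1), in this order,
\[
\check\X\subseteq\Cone(\cD,\check\cB)\subseteq\Cone(\cD,\check\cT)
=\Cocone(\Cone(\cD,\cT),\check\cT).
\]
The last class lies in $\check\cD$, as $\cD$ contains $\cT$ and is closed under
cones. So $\check\cD=\check\X$.

(iii) Let $(\cB,\cD)$ be any cotorsion pair in $\X$ with
$\cB\subseteq\hat\cC_n$. Then $\cT=\cB\cap\cD$ is self-orthogonal and lies in
$\hat\cC_n$. Starting from $B_0\in\cB$, choose $B_j\to D_j\to B_{j+1}$ with
$D_j\in\cD$ and $B_{j+1}\in\cB$. Each $D_j$ lies in $\cT$, since $\cB$ is
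extension-closed. So does $B_n$, since
$\E(B,B_n)\cong\E^{n+1}(B,B_0)=0$ for all $B\in\cB$. Hence
$\cC\subseteq\cB\subseteq\check\cT$, and $(\cC,\cT)$ is an $n$-tilting pair.
Finally, $\cT\subseteq\cB\subseteq\check\cT$ gives $\cB^\perp=\cT^\perp$. By
\eqref{eq:halves}, $(\cB,\cD)$ is the pair attached to $\cT$ in (i).
\end{proof}

\subsection{Bazzoni characterization of $n$-tilting pairs}

A \emph{right $\omega$-approximation} of $M$ is a morphism from an object of
$\omega$ to $M$ through which every such morphism factors. Left approximations
are dual. Let $\Copres^n(\cY)$ consist of the objects $X_0$ that admit
$X_i\to Y_i\to X_{i+1}$ with $Y_i\in\cY$ for $0\leq i<n$. The next theorem is
\cite[Theorem 4.9]{ZZZ}, where the approximations are required for all objects
of $\fC$.

\begin{theorem}\label{thm:baz}
Let $n\geq1$ and let $\cT$ be a subcategory. Assume that
$\cC\subseteq\Copres^n(\cP_n)$ and that every object of $\cP_n$ has a right
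$\cT$-approximation which is a deflation. Then $(\cC,\cT)$ is an $n$-tilting
pair if and only if $\cP_n=\cT^\perp\cap\X$.
\end{theorem}

\begin{proof}
Necessity is part of Theorem \ref{thm:cot}. Suppose that $\cP_n$ equals
$\cD:=\cT^\perp\cap\X$. As $\cT\subseteq\cP_n$, the subcategory $\cT$ is
self-orthogonal, and $\cT$ and all $\cP_k$ lie in $\X$. For $D\in\cD$, an
approximation gives $K\to T\to D$ with $T\in\cT$, and $K\in\cT^\perp$ by the
long exact sequence. Since also $D\in\Cone(\X,\cT)$, Lemma \ref{lem:self}(3)
gives $K\in\X$. So \eqref{eq:gen} holds.

We claim that $\Cone(\cP_k,\cD)\subseteq\cP_{k+1}$ for all $k$. Take
$P\to D\to Z$ and $D'\to T\to D$ with $P\in\cP_k$, $D,D'\in\cD$ and $T\in\cT$.
Lemma \ref{lem:np}$(1')$ gives $E\to T\to Z$ and $D'\to E\to P$, and we need
$E\in\cP_k$. This is clear for $k=0$. For $k>0$ take $P'\to T'\to P$ with
$P'\in\cP_{k-1}$ and $T'\in\cT$. Lemma \ref{lem:np}(2) gives $D'\to F\to T'$ and
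$P'\to F\to E$. So $F\in\cD$, and $E\in\cP_k$ by induction.

Applying the claim $n$ times and using $\cP_n=\cD$, we get
$\X\cap\Copres^n(\cD)\subseteq\check\cD_n$. In particular each $C\in\cC$ lies in
$\check\cD$. Lemma \ref{lem:ab}, with $\cY=\cV=\cD$ and $\cU=\cT$, gives
$C\to D\to U$ with $D\in\cD$ and $U\in\check\cT$. Then
$D\in{}^\perp\cD\cap\cD\subseteq\cT$, so $\cC\subseteq\check\cT$. By Proposition
\ref{prop:key}, every object of $\X$ now has an inflation into an object of
$\cD$, and its cone is again in $\X$. Hence $\X\subseteq\Copres^n(\cD)$, and so
$\X\subseteq\check\cD_n$. By \eqref{eq:orth}, $\E^{>n}(\cT,\X)=0$, which means
that $\cT\subseteq\hat\cC_n$.
\end{proof}

\section{Auslander-Reiten correspondence}

It remains to describe the cotorsion pairs of Theorem \ref{thm:cot} by either of
their halves. We use the terminology of \cite{ZZZ}.

\begin{definition}
Let $\cB$ and $\cI$ be subcategories of $\X$.
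\begin{itemize}
\item[(1)] $\cB$ is \emph{relative resolving} in $\X$ if it is extension-closed,
contains every $P\in\X$ with $\E(P,\X)=0$, and satisfies
$\Cocone(\cB,\cB)\cap\X\subseteq\cB$. \emph{Relative coresolving} is dual.
\item[(2)] $\cB$ is \emph{strongly contravariantly finite} in $\X$ if every
object of $\X$ has a right $\cB$-approximation which is a deflation.
\emph{Strongly covariantly finite} is dual.
\item[(3)] $\cI$ is a \emph{relative injective cogenerator} of $\X$ if
$\X\perp\cI$ and $\X\subseteq\Cocone(\cI,\X)$.
\item[(4)] $\check\X$ is \emph{finitely filtered} if there is a finite set
$\cS\subseteq\check\X$ such that every object of $\check\X$ is obtained from $0$
by finitely many extensions $M'\to M\to S$ with $S\in\cS$.
\end{itemize}
\end{definition}

The cocones in (1) are taken inside $\X$; Example \ref{ex}(2) shows that they
have to be. We include the usual proof of Wakamatsu's lemma; compare
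\cite[Section 1]{AR} and \cite[Lemma 2.3]{CZZ}.

\begin{lemma}\label{lem:wak}
Let $\cB$ be an extension-closed subcategory. If $X$ has a right
$\cB$-approximation which is a deflation, then there is $K\to B\to X$ with
$B\in\cB$ and $\E(\cB,K)=0$. The dual statement also holds.
\end{lemma}

\begin{proof}
In a Krull-Schmidt category every morphism has the form
$(g,0)\colon B\oplus B_0\to X$ with $g$ \emph{right minimal}, that is, $gb=g$
forces $b$ to be invertible \cite[Section 1]{KS}. Write the given approximation
in this way. Then $g$ is still an approximation, and by (WIC) there is
$K\xrightarrow{f}B\xrightarrow{g}X$. Let $B'\in\cB$ and
$\varepsilon\in\E(B',K)$. Realize $f_*\varepsilon$ by $B\xrightarrow{u}E\to B'$,
so that $E\in\cB$. Since $g_*f_*\varepsilon=0$, we have $g=hu$ for some
$h\colon E\to X$. Since $g$ is an approximation, $h=gv$ for some $v$. Then $vu$
is invertible, so $u$ is a section and $f_*\varepsilon=0$. But $f_*$ is
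injective on $\E(B',K)$, because $\fC(B',g)$ is surjective. Hence
$\varepsilon=0$.
\end{proof}

Together with \eqref{eq:halves}, the next proposition gives
\cite[Proposition 5.13]{ZZZ}. Its proof combines Wakamatsu's lemma with Salce's
argument, as in the case of modules.

\begin{proposition}\label{prop:halves}
Assume that $\X$ has a relative injective cogenerator $\cI$. A subcategory of
$\X$ is
\begin{itemize}
\item[$(1)$] the right half of a cotorsion pair in $\X$ if and only if it is
relative coresolving and strongly covariantly finite in $\X$;
\item[$(2)$] the left half of a cotorsion pair in $\X$ if and only if it is
relative resolving and strongly contravariantly finite in $\X$.
\end{itemize}
\end{proposition}

\begin{proof}
The halves of a cotorsion pair are relative (co)resolving by \eqref{eq:halves}
and the observation before it. The defining $\E$-triangles are approximations
because $\E(\cB,\cD)=0$. For the converses, let $X\in\X$.

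(1) Given such a subcategory $\cD$, put $\cB={}^\perp\cD\cap\X$. Lemma
\ref{lem:wak} gives $X\to D\to K$ with $D\in\cD$ and $\E(K,\cD)=0$, and
$K\in\X$. Each $D'\in\cD$ admits $D'\to I\to D''$ with $I\in\cI\subseteq\cD$.
Here $D''\in\cD$ and $\E^{i+1}(K,D')\cong\E^i(K,D'')$, so $K\in\cB$ by induction
on $i$. Thus $\X\subseteq\Cocone(\cD,\cB)$. As $\cC\subseteq\cB$, Lemma
\ref{lem:calc}(2) gives $\X\subseteq\Cone(\X,\cC)\subseteq\Cone(\cD,\cB)$.

(2) Given such a subcategory $\cB$, put $\cD=\cB^\perp\cap\X$. Lemma
\ref{lem:wak} gives $K\to B\to X$ with $B\in\cB$ and $\E(\cB,K)=0$. Since
$X\in\Cone(\X,\cC)$ and $\cC\subseteq\cB$, Lemma \ref{lem:self}(3) gives
$K\in\X$. Each $B'\in\cB$ admits $B''\to C\to B'$ with $C\in\cC$ and
$B''\in\X$. Here $B''\in\cB$ and $\E^{i+1}(B',K)\cong\E^i(B'',K)$, so
$K\in\cD$. Thus $\X\subseteq\Cone(\cD,\cB)$. As $\cI\subseteq\cD$, Lemma
\ref{lem:calc}$(2')$ gives
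$\X\subseteq\Cocone(\cI,\X)\subseteq\Cocone(\cD,\cB)$.
\end{proof}

We now use the finite filtration. The idea goes back to
\cite[Section 3]{AR}, where a resolving subcategory is controlled by the
approximations of the simple modules.

\begin{proposition}\label{prop:fin}
Assume that $\check\X$ is finitely filtered. For a cotorsion pair $(\cB,\cD)$ in
$\X$, the following are equivalent:
\[
\mbox{\rm(a) }\ \cB\subseteq\hat\cC_n\mbox{ for some }n;\qquad
\mbox{\rm(b) }\ \check\cD=\check\X;\qquad
\mbox{\rm(c) }\ \cB\subseteq\hat\cC.
\]
If they hold, then $\cB\cap\cD$ is finite.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:ab}, each $S\in\cS$ admits $D_S\to U_S\to S$ with $D_S\in\cD$
and $U_S\in\check\cB$. Choose a finite $\cB$-coresolution of each $U_S$, and let
$\cG\subseteq\cB$ be the finite set of all their terms. Suppose that a class
$\cU$ is closed under extensions and cocones and satisfies
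$\cG\subseteq\cU\subseteq{}^\perp\cD$. Then $\Cone(\cD,\cU)$ contains $\cS$, so
it contains $\check\X$ by Lemma \ref{lem:horse}. As $\E(\cB,\cD)=0$, we conclude
for any such $\cU$ that
\begin{equation}\label{eq:split}
\mbox{every $B\in\cB$ admits a split $\E$-triangle $D\to U\to B$
with $D\in\cD$ and $U\in\cU$.}
\end{equation}

Condition (a) implies (b) by Theorem \ref{thm:cot}, and it trivially implies
(c).

(b) $\Rightarrow$ (a). Choose $n$ with $\cS\subseteq\check\cD_n$. Then
$\E^{>n}(\cB,\cS)=0$ by \eqref{eq:orth}, hence $\E^{>n}(\cB,\X)=0$. Now apply
Lemma \ref{lem:self}(4).

(c) $\Rightarrow$ (a). Choose $n$ with $\cG\subseteq\hat\cC_n$, and take
$\cU=\{U\in{}^\perp\cD\mid\E^{>n}(U,\X)=0\}$ in \eqref{eq:split}. Again
$\E^{>n}(\cB,\X)=0$.

Finally, assume (a) and put $\cT=\cB\cap\cD$. By Theorem \ref{thm:cot},
$\cG\subseteq\check\cT$, so $\cG\subseteq\check\omega$ for a finite subcategory
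$\omega\subseteq\cT$. By Lemma \ref{lem:self}(1) we may take $\cU=\check\omega$
in \eqref{eq:split}. If $B\in\cT$, then
$U\in\check\omega\cap\cD\subseteq\omega$ by \eqref{eq:core}, and so
$B\in\omega$. Thus $\cT=\omega$.
\end{proof}

We can now deduce \cite[Theorems 5.9 and 5.16]{ZZZ} together.

\begin{theorem}\label{thm:main}
Let $\cC$ be self-orthogonal and $\X=\CX$. Assume that $\X$ has a relative
injective cogenerator and that $\check\X$ is finitely filtered. Then there are
compatible bijections between
\begin{itemize}
\item[$(1)$] the finite $\cC$-tilting subcategories $\cT$;
\item[$(2)$] the relative coresolving, strongly covariantly finite subcategories
$\cD$ of $\X$ with $\check\cD=\check\X$;
\item[$(3)$] the relative resolving, strongly contravariantly finite
subcategories $\cB$ of $\X$ with $\cB\subseteq\hat\cC$.
\end{itemize}
They are given by
\[
\cD=\TX=\cT^\perp\cap\X=\cB^\perp\cap\X,\qquad
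\cB=\check\cT\cap\X={}^\perp\cD\cap\X,\qquad
\cT={}^\perp\cD\cap\cD=\cB\cap\cB^\perp.
\]
\end{theorem}

\begin{proof}
A finite $\cC$-tilting subcategory lies in some $\hat\cC_n$ by Lemma
\ref{lem:self}(4). Conversely, if $(\cC,\cT)$ is an $n$-tilting pair, then $\cT$
is finite by Theorem \ref{thm:cot} and Proposition \ref{prop:fin}. So Theorem
\ref{thm:cot}, for all $n$ together, identifies (1) with the cotorsion pairs in
$\X$ that satisfy the equivalent conditions of Proposition \ref{prop:fin}. By
Proposition \ref{prop:halves}, their right halves form (2) and their left halves
form (3). By \eqref{eq:halves} either half determines the pair. The formulas
follow from Theorem \ref{thm:cot} and \eqref{eq:halves}.
\end{proof}

\begin{example}\label{ex}
\begin{itemize}
\item[(1)] Let $\fC=\operatorname{mod}A$ for an Artin algebra $A$, and let
$\cC=\add A$. Then $\X=\check\X=\operatorname{mod}A$ is filtered by the simple
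modules, and Theorem \ref{thm:main} is the classical correspondence of
\cite{AR} for tilting modules.
\item[(2)] Let $A$ be hereditary and not semisimple, and let $\cT=\cC$ consist
of the injective modules. Then $\cB=\cD=\X=\cC$ and
$\check\X=\operatorname{mod}A$, so Theorem \ref{thm:main} applies. Here $\cB$ is
not closed under kernels of epimorphisms in $\operatorname{mod}A$.
\item[(3)] Let $\fC$ be triangulated. If $\check\X$ is finitely filtered, with
$\cS\subseteq\check\X_m$, then $\E^{>m}(\cC,\check\X)=0$. For $C\in\cC$ we have
$C[-m-1]\in\check\X$, so $\fC(C,C)=0$. Thus the filtration hypothesis forces
$\cC=0$. Theorem \ref{thm:cot} and Proposition \ref{prop:halves}, with $\cI=0$,
still classify the $n$-tilting pairs for every $\cC$.
\end{itemize}
\end{example}

\end{document}
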